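\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\title{Exponentially convergent cubature with fixed nodes for singular and nearly singular surface integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed curve, the rule of Kress integrates singular kernels with explicit weights, one set of nodes for all targets, and exponential accuracy. We construct a rule with these properties on closed surfaces of any shape and genus. The singular factor is replaced by a filtered Legendre series in the squared Euclidean distance, and the result is summed over an equal-weight design. The density is neither interpolated nor subtracted. For analytic data the error with $N$ nodes is $O(e^{-c\sqrt N})$, uniformly for targets on the surface and arbitrarily close to it, and double-layer potentials are included. On smooth surfaces the same rule attains, for every $s>1$, the best order possible for densities in $H^s$ sampled at $N$ fixed nodes. We also give error bounds for quasi-Monte Carlo (QMC) designs and prove that the associated Nystr\"om method is stable. For sound-soft scattering by an analytic obstacle, trapping or not, $O(\kappa^2)$ nodes give an exponentially small error in the whole exterior domain at every wavenumber $\kappa\ge1$.
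\end{abstract}

\section{Introduction}\label{sec:intro}
Evaluating one singular integral and discretizing a singular integral operator are different tasks. In an integral equation the density is known only at the nodes, and the same nodes must serve every target. Let $\Gamma\subset\R^3$ be a smooth closed surface, parametrized by a diffeomorphism $\Phi:M\to\Gamma$. The reference surface $M$ may be the sphere $\Sph$, a torus, or $\Gamma$ itself. We consider
\begin{equation}\label{eq:model}
 (\cK f)(X)=\int_M K(X,y)f(y)\dd S(y),
\end{equation}
where $K$ is weakly singular or of double-layer type, and $X$ lies on or near $\Gamma$.

For curves in the plane there is a classical answer. The product rule of Martensen, Kussmaul and Kress \cite{Kress} has equispaced nodes and explicit weights, and it converges exponentially on analytic curves. Cauchy's formula gives comparable accuracy close to the curve \cite{HelsingOjala}. The lack of an equally simple rule for surfaces is a well-known drawback of the Nystr\"om method in three dimensions; see \cite[Chapter~3]{ColtonKress}. The obstacle is that $|\Phi(x)-\Phi(y)|^{-1}$ is not a smooth multiple of a standard kernel on $M$, because its leading coefficient depends on the direction from $x$ to $y$.

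Product integration at fixed nodes is available when the singular factor is zonal \cite{AnWu}. For other surfaces, spectrally accurate methods introduce polar coordinates about each target and interpolate the density there \cite{BDS,GrahamSloan}. Alternatives include corrected trapezoidal rules \cite{WuMartinsson}, density interpolation \cite{FPB}, and quadrature by expansion \cite{QBX}. Closest to our approach are the regularized kernels of Beale and Tlupova \cite{BT1,BT2}; see also \cite{FPT}. They observed that the first terms of the smoothing error are multiples of radial moments that do not depend on the surface, and they cancelled these moments to obtain orders $3$, $5$ and $7$. To control the quadrature error, their smoothing radius must shrink more slowly than the mesh size, which costs part of the order.

Our starting point is the graded cubature of Wu \cite{Wu}. It is based on QMC designs for $H^s(\Sph)$ \cite{BSSW}, that is, on equal-weight rules with worst-case error $O(N^{-s/2})$. Wu proves that this rate persists for weakly singular integrals if the nodes are moved towards the target by a sufficiently strong grading. Each target then needs its own samples of the density, and close evaluation is examined there only numerically. We ask what can be achieved if the nodes are not moved at all.

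The idea is to use the formula for the sphere on every surface. For $X,Y\in\Sph$, the generating function of the Legendre polynomials gives $|X-Y|^{-1}=\sum_\ell P_\ell(1-|X-Y|^2/2)$. The right-hand side involves only a Euclidean distance. For an arbitrary $\Gamma$, scaled to diameter at most one, and for $X\in\Gamma$, our rule is
\begin{equation}\label{eq:intro-rule}
 \int_M\frac{f(y)}{|X-\Phi(y)|}\dd S(y)\approx
 \frac{|M|}{N}\sum_{j=1}^N f(y_j)\sum_{\ell=0}^{4n}h_\ell\,
 P_\ell\Bigl(1-\tfrac12|X-\Phi(y_j)|^2\Bigr).
\end{equation}
Here the $y_j$ form a design, $n\asymp\sqrt N$, and the filter $h_\ell$ depends only on $n$. For a target at distance $\eps$ from $\Gamma$, we subtract $\eps^2$ from the squared distance and multiply the $\ell$th term by $\lambda^{\ell+1/2}$, where $(1-\lambda)^2=\eps^2\lambda$. The rule works because of the Morse lemma. There are local coordinates $v\in\R^2$ in which $|X-\Phi(y)|^2=\eps^2+|v|^2$ exactly, so the kernel is radial and the geometry passes into a smooth Jacobian. These coordinates occur only in the proof and are never computed.

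Our main result, Theorem~\ref{thm:main}, bounds the error of the resulting operator $\cK_N$ uniformly in the target. For designs with $N$ nodes and singularity order $0<\alpha<2$, it gives
\begin{equation}\label{eq:intro-bound}
 \sup_X|\cK f(X)-\cK_Nf(X)|\le
 \begin{cases}
 C\Lambda_\alpha(\sqrt N)\,N^{-s/2}\|f\|_{H^s},&\Gamma\text{ smooth},\ s>1,\\
 Ce^{-c\sqrt N},&\Gamma\text{ and }f\text{ analytic},
 \end{cases}
\end{equation}
where
\begin{equation}\label{eq:Lambda}
 \Lambda_\alpha(n)=1\ \ (\alpha<1),\qquad
 \Lambda_1(n)=\sqrt{\log n},\qquad
 \Lambda_\alpha(n)=n^{\alpha-1}\ \ (\alpha>1).
\end{equation}
We show that no method using $N$ fixed samples can improve either bound, apart from the constants. The exponential bound also holds for double-layer potentials, up to the boundary from both sides.

Since the nodes are fixed, the rule yields a Nystr\"om method with explicit matrix entries, and we prove that this method is stable. We then let the wavenumber $\kappa$ of a scattering problem grow. Galkowski, Rachh and Spence \cite{GRS} analyzed Kress's rule in two dimensions, assuming a polynomial bound on the inverse of the integral operator. They showed that $O(\kappa)$ nodes suffice for convex obstacles and $O(\kappa^{1+\vartheta})$ nodes, for any $\vartheta>0$, suffice in general. For analytic obstacles in three dimensions and plane-wave incidence, we prove that $O(\kappa^2)$ nodes suffice for our rule, with no assumption on trapping and no excluded wavenumbers.

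The results have three limitations. The constants, including the ratio $\sqrt N/n$, depend on the surface and are not computed. For QMC designs of finite strength our rate is lower than that of the graded rule in \cite{Wu}. Finally, we report no numerical experiments.

Section~\ref{sec:prelim} fixes the function spaces and the kernel class. Section~\ref{sec:kernels} constructs the regularized kernels. Section~\ref{sec:error} proves the main estimate and the matching lower bounds. Section~\ref{sec:designs} specializes to designs and QMC designs, and Section~\ref{sec:bie} treats boundary integral equations.

\section{Preliminaries}\label{sec:prelim}
Throughout, $M$ is a closed connected Riemannian surface with area measure $\dd S$, distance $d$, and balls $B(x,r)$. In the \emph{smooth case}, $M$, its metric, $\Phi$, and the amplitudes below are $C^\infty$. In the \emph{analytic case} they are real analytic. We write $\varrho_n$ for any quantity that is $O(n^{-A})$ for every $A$ in the smooth case, and $O(e^{-cn})$ for some $c>0$ in the analytic case. All constants are independent of the target, the nodes, and the integer $n\ge4$.

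\subsection{Sobolev spaces and cubature rules}
Let $\{\varphi_k\}$ be a real orthonormal basis of $L^2(M)$ with $-\Delta\varphi_k=\mu_k^2\varphi_k$, and put
\[
 \|f\|_{H^s}^2=\sum_k(1+\mu_k^2)^s|\langle f,\varphi_k\rangle|^2,\qquad
 \cP_t=\operatorname{span}\{\varphi_k:\mu_k\le t\}.
\]
By Weyl's law, $\dim\cP_t\asymp t^2$. We denote the orthogonal projection onto $\cP_t$ by $\Pi_t$, and put $E_t(f)=\min_{p\in\cP_t}\|f-p\|_\infty$. On $\Sph$, the elements of $\cP_t$ are spherical polynomials of degree at most $t$. For $s>1$, the Sobolev embedding at scale $1/n$ reads
\begin{equation}\label{eq:embedding}
 n^{-2}\|g\|_\infty^2+\int_M\sup_{B(y,1/n)}|g|^2\dd S(y)
 \le C\bigl(\|g\|_2^2+n^{-2s}\|g\|_{H^s}^2\bigr).
\end{equation}
In the analytic case we use two standard facts \cite{Boutet,Lebeau}.
\begin{itemize}
\item[(A1)] There is a complex neighbourhood of $M$ in which every $p\in\cP_t$ is holomorphic and satisfies $|p|\le Ce^{Ct}\|p\|_2$.
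\item[(A2)] For each complex neighbourhood $V$ of $M$ there are $C,c>0$ such that every $F$ holomorphic in $V$ satisfies $\|F-\Pi_tF\|_\infty\le Ce^{-ct}\sup_V|F|$.
\end{itemize}

A cubature rule is a functional $Qf=\sum_{j=1}^Nw_jf(y_j)$ with $w_j>0$. Its \emph{defect} is
\[
 \delta(Q,t)=\sup\Bigl\{\Bigl|\int_Mp\dd S-Qp\Bigr|:p\in\cP_t,\ \|p\|_2\le1\Bigr\}.
\]
We call $Q$ a \emph{$t$-design} if $w_j=|M|/N$ and $\delta(Q,t)=0$. Such rules exist with $N\asymp t^2$ on the sphere \cite{BRV} and on every closed connected orientable surface \cite{GG}.

\subsection{Kernel assumptions}
After scaling, we assume that $\operatorname{diam}\Gamma\le1$. Let $\nu(x)$ be the outward unit normal at $\Phi(x)$. We consider targets in the tube
\[
 \cU=\{X=\Phi(x)+\eps\nu(x):x\in M,\ |\eps|\le\eps_0\}.
\]
The letters $x$ and $\eps$ always refer to this representation of $X$. Outside $\cU$ the integrands are smooth, and $Q$ can be applied directly. Put
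\[
 u_X(y)=|X-\Phi(y)|^2-\eps^2,\qquad z_X(y)=1-\tfrac12u_X(y).
\]
We have $|\nu(x)\cdot(\Phi(x)-\Phi(y))|\le C|\Phi(x)-\Phi(y)|^2$. We can therefore fix $\eps_0\le1/2$ so small that $u_X(y)$ lies between $\frac12$ and $\frac32$ times $|\Phi(x)-\Phi(y)|^2$. Then
\begin{equation}\label{eq:angle}
 \tfrac14\le z_X\le1,\qquad \arccos z_X(y)\asymp d(x,y).
\end{equation}

\begin{assumption}\label{ass:kernel}
The kernel $K$ is a finite sum of terms of the forms
\begin{align}
 &a(X,y)\,|X-\Phi(y)|^{-\alpha},&&0\le\alpha<2,\tag{I}\label{eq:I}\\
 &a(X,y)\,\beta(X,y)\,|X-\Phi(y)|^{-3},&&|\beta(X,y)-\eps|\le Cd(x,y)^2,\tag{II}\label{eq:II}
\end{align}
where $a$ and $\beta$ are smooth, respectively analytic, on $\cU\times M$.
\end{assumption}

The surface Jacobian $j_\Phi$ is included in $a$. Both $\beta=\nu(y)\cdot(X-\Phi(y))$ and $\beta=\nu(x)\cdot(X-\Phi(y))$ are admissible, so \eqref{eq:II} covers the double layer and the normal derivative of the single layer. For $X\in\Gamma$, \eqref{eq:model} denotes the direct value of the integral. A term \eqref{eq:I} has \emph{order} $\alpha$. A term \eqref{eq:II} has order $1$ at targets on $\Gamma$ and order $2$ at the other targets. The order of $K$ is the largest order of its terms.

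\section{Regularized kernels}\label{sec:kernels}

\subsection{Filtered Legendre expansions}
Fix $\eta\in C^\infty([0,\infty))$ with $0\le\eta\le1$, $\eta=1$ on $[0,2]$, and $\eta=0$ on $[3,\infty)$. Following an idea of Mhaskar and Prestin \cite{MP}, we define the filter $h_\ell=h_{\ell,n}$ by
\begin{equation}\label{eq:psi}
 \psi_n(z)=\Bigl(\frac{1+z}{2}\Bigr)^n\sum_{\ell\ge0}\eta(\ell/n)(\ell+\tfrac12)P_\ell(z)
 =\sum_{\ell=0}^{4n}h_\ell(\ell+\tfrac12)P_\ell(z).
\end{equation}
The first sum reproduces the value at $1$ of polynomials of degree at most $2n$. Hence $\int_{-1}^1\psi_nq\dd z=q(1)$ if $\deg q\le n$, that is, $h_\ell=1$ for $\ell\le n$. The $j$th derivative of the first sum at $z=\cos\theta$ is $O(n^{2+2j}(1+n\theta)^{-A})$ for every $A$; see \cite[Section~2.6]{DaiXu}. Since $(1+\cos\theta)/2\le e^{-\theta^2/4}$, it follows that
\begin{equation}\label{eq:psi-bound}
 |\psi_n^{(j)}(\cos\theta)|\le C_An^{2+2j}(1+n\theta)^{-A}e^{-n\theta^2/8},\qquad j=0,1,2.
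\end{equation}
In particular, $|h_\ell|\le C$.

Let $k_\alpha(z)=(\eps^2+2-2z)^{-\alpha/2}$, so that $|X-\Phi(y)|^{-\alpha}=k_\alpha(z_X(y))$. We introduce the functionals
\[
 \cL_\alpha(m)=\int_{-1}^1k_\alpha m\dd z\quad(0\le\alpha<2),\qquad
 \cL_3(m)=\int_{-1}^1k_3\,(m-m(1))\dd z,
\]
and the polynomials
\begin{equation}\label{eq:R}
 R_{\alpha,n}(z)=\sum_{\ell=0}^{4n}h_\ell(\ell+\tfrac12)\cL_\alpha(P_\ell)P_\ell(z).
\end{equation}
By construction,
\begin{equation}\label{eq:moments}
 \int_{-1}^1R_{\alpha,n}\,q\dd z=\cL_\alpha(q),\qquad \deg q\le n.
\end{equation}
Put $\gamma=\eps\int_{-1}^1k_3\dd z$ for $\eps\ne0$, and $\gamma=0$ for $\eps=0$. The regularized kernel $K_n$ is obtained by replacing the terms \eqref{eq:I} and \eqref{eq:II} by
\[
 a\,R_{\alpha,n}(z_X)\qquad\text{and}\qquad a\,\bigl[\beta R_{3,n}(z_X)+\gamma\psi_n(z_X)\bigr],
\]
respectively. The cubature rule studied in this paper is
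\begin{equation}\label{eq:rule}
 (\cK_Nf)(X)=\sum_{j=1}^Nw_jK_n(X,y_j)f(y_j).
\end{equation}

The cases needed for layer potentials have closed forms. Let $\lambda\in(0,1]$ solve $(1-\lambda)^2=\eps^2\lambda$. Then $\eps^2+2-2z=(1-2\lambda z+\lambda^2)/\lambda$. We have $R_{0,n}=1$, and the Legendre generating function and the Poisson kernel give
\begin{gather*}
 R_{1,n}=\sum_{\ell=0}^{4n}h_\ell\lambda^{\ell+1/2}P_\ell,\qquad
 \gamma=\frac{2\lambda\operatorname{sgn}\eps}{1+\lambda},\\
 R_{3,n}=-\frac{\lambda^{3/2}}{1+\lambda}\sum_{\ell=1}^{4n}h_\ell(2\ell+1)(1+\lambda+\dots+\lambda^{\ell-1})P_\ell.
\end{gather*}
Every coefficient stays bounded as $\eps\to0$. The term $\gamma\psi_n$ carries the jump of the double layer.

\subsection{Localization estimates}
We write $\pi_\rho(\theta)=\rho(\rho+\theta)^{-3}$.

\begin{lemma}\label{lem:R}
Let $\alpha\in[0,2)\cup\{3\}$, $A>0$ and $\theta_1>0$. Uniformly for $|\eps|\le1/2$ and $\theta\in[0,\pi]$,
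\begin{align}
 |R_{\alpha,n}(\cos\theta)|&\le C(\theta+1/n)^{-\alpha},\label{eq:Ra}\\
 |(R_{\alpha,n}-k_\alpha)(\cos\theta)|&\le C_A\theta^{-\alpha}(n\theta)^{-A},&&\theta\ge1/n,\label{eq:Rb}\\
 |(R_{\alpha,n}-k_\alpha)(\cos\theta)|&\le Ce^{-cn},&&\theta\ge\theta_1,\label{eq:Rc}\\
 |\eps R_{3,n}(\cos\theta)|+|\psi_n(\cos\theta)|&\le C\bigl(\pi_{1/n}(\theta)+\pi_{\max\{|\eps|,1/n\}}(\theta)\bigr).\label{eq:Rd}
\end{align}
In \eqref{eq:Rc}, the constants $C,c>0$ depend on $\theta_1$.
\end{lemma}
\begin{proof}
Fix $\omega\in\Sph$ with polar angle $\theta$, and put $z=\cos\theta$. For a variable point $\omega'\in\Sph$, let $\theta'$ be its polar angle, $z'=\cos\theta'$, and $r$ its geodesic distance from $\omega$. Let $\Psi(z')$ be the mean of $\psi_n(\omega\cdot\omega')$ over the circle of latitude $z'$. The addition theorem gives $\Psi(z')=\sum_\ell h_\ell(\ell+\frac12)P_\ell(z)P_\ell(z')$. Consequently,
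\begin{equation}\label{eq:conv}
 R_{\alpha,n}(z)=\cL_\alpha(\Psi),\qquad
 \int_{-1}^1F\Psi\dd z'=\frac1{2\pi}\int_{\Sph}F(z')\psi_n(\cos r)\dd\omega'.
\end{equation}

We first prove \eqref{eq:Rb} and \eqref{eq:Rc}, and may assume $\theta\ge1/n$. Let $T$ be the Taylor polynomial of $k_\alpha$ at $z$ of degree $p-1\le n$. Then $\int T\Psi\dd z'=T(z)=k_\alpha(z)$. Hence $R_{\alpha,n}(z)-k_\alpha(z)=I_1+I_2+I_3$, where
\[
 I_1=\frac1{2\pi}\int_{r\le\theta/40}(k_\alpha-T)\psi_n(\cos r)\dd\omega',\quad
 I_2=\frac1{2\pi}\int_{r>\theta/40}(k_\alpha\mathbf 1_{\theta'\ge\theta/2}-T)\psi_n(\cos r)\dd\omega',
\]
and, with $z_*=\cos(\theta/2)$,
\[
 I_3=\int_{z_*}^1k_\alpha\Psi\dd z'\quad(\alpha<2),\qquad
 I_3=\int_{z_*}^1k_3(\Psi-\Psi(1))\dd z'-\Psi(1)\int_{-1}^{z_*}k_3\dd z'\quad(\alpha=3).
\]
The function $k_\alpha$ is holomorphic and bounded by $C\theta^{-\alpha}$ in the disc about $z$ of radius $(1-z)/2\ge\theta^2/10$. Also $|z'-z|\le r(\theta+r)$. Cauchy's estimates therefore give, with $C$ independent of $p$,
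\begin{equation}\label{eq:I12}
 \begin{aligned}
 |I_1|&\le C\theta^{-\alpha}\int_{r\le\theta/40}(11r/\theta)^p|\psi_n(\cos r)|\dd\omega',\\
 |I_2|&\le C\theta^{-\alpha}\int_{r>\theta/40}(Cr/\theta)^{2p}|\psi_n(\cos r)|\dd\omega'.
 \end{aligned}
\end{equation}
On the cap $\theta'\le\theta/2$ we have $r\ge\theta/2$. Put $D=(n\theta)^{-A-4}e^{-n\theta^2/32}$. By \eqref{eq:psi-bound}, the function $\omega'\mapsto\psi_n(\omega\cdot\omega')$ is $O(n^2D)$ on this cap, and its Hessian is $O(n^4D)$. Averaging over circles of latitude removes the linear term at the pole, so $|\Psi(z')-\Psi(1)|\le C\theta'^2n^4D$. Since $k_\alpha(z')\le C\theta'^{-\alpha}$, we obtain in both cases
\[
 |I_3|\le C_A\theta^{-\alpha}(n\theta)^{-A}e^{-n\theta^2/32}.
\]
For \eqref{eq:Rb}, take $p=\min\{\lceil A\rceil,n\}$ in \eqref{eq:I12} and use $\int r^j|\psi_n(\cos r)|\dd\omega'\le C_jn^{-j}$. For $\theta\ge\theta_1$, \eqref{eq:I12} and \eqref{eq:psi-bound} give $|I_1|\le C2^{-p}$ and $|I_2|\le C^pe^{-cn}$. Taking $p$ to be a small multiple of $n$ proves \eqref{eq:Rc}.

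For $\theta\ge1/n$, \eqref{eq:Ra} follows from \eqref{eq:Rb}. It remains to show that $|R_{\alpha,n}|\le Cn^\alpha$. For $\alpha<2$, this follows from \eqref{eq:conv} by splitting the integral at $\theta'=1/n$. For $\alpha=3$, it follows from the closed form, whose $\ell$th coefficient is $O(\ell^2)$.

Finally, $|\psi_n(\cos\theta)|\le C\pi_{1/n}(\theta)$ by \eqref{eq:psi-bound}, so \eqref{eq:Ra} implies \eqref{eq:Rd} when $|\eps|\le1/n$. When $|\eps|>1/n$, we write $\eps R_{3,n}(z)=\int\eps k_3\Psi\dd z'-\gamma\psi_n(z)$. Here $|\gamma|\le1$ and
\[
 |\eps|k_3(z')\le C\pi_{|\eps|}(\theta')\le C\pi_{|\eps|}(\theta)(1+nr)^3.
\]
Thus \eqref{eq:Rd} follows from \eqref{eq:conv} and \eqref{eq:psi-bound}.
\end{proof}

\section{Sharp error bounds at fixed nodes}\label{sec:error}

\begin{theorem}[Uniform error bound]\label{thm:main}
Let $K$ satisfy Assumption~\ref{ass:kernel}. There are constants $L\ge1$ and $0<\tau\le1$ with the following property. Let $Q$ be a cubature rule such that
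\begin{equation}\label{eq:defect}
 \delta:=\delta(Q,Ln)\le1/n.
\end{equation}
Let $X\in\cU$, and let $\alpha$ be the order of $K$ at $X$. Then
\begin{equation}\label{eq:stable}
 \sum_{j=1}^Nw_j|K_n(X,y_j)|\le C.
\end{equation}
Moreover, for $f\in C(M)$ and for $f\in H^s(M)$ with $s>1$, respectively,
\begin{align}
 |\cK f(X)-\cK_Nf(X)|&\le CE_{\tau n}(f)+\bigl(\varrho_n+C\Lambda_\alpha(n)\delta\bigr)\|f\|_\infty,\label{eq:main-C}\\
 |\cK f(X)-\cK_Nf(X)|&\le C_s\Lambda_\alpha(n)\,(n^{-s}+\delta)\|f\|_{H^s}.\label{eq:main-H}
\end{align}
\end{theorem}

\begin{remark}\label{rem:uniform}
In the analytic case, the proof uses only that the amplitudes $a$ are holomorphic and bounded in a fixed complex neighbourhood of $M$. Thus $L$, $\tau$ and the exponent in $\varrho_n$ depend on the amplitudes only through this neighbourhood, and all the bounds are linear in the supremum of $|a|$ over it.
\end{remark}

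\subsection{Proof of the uniform error bound}
We estimate separately the error of replacing $K$ by $K_n$ and the error of applying $Q$. In the smooth case, both estimates rest on the fact that a smooth map increases frequencies by at most a constant factor.

\begin{lemma}\label{lem:band}
Let $M_1,M_2$ be closed Riemannian manifolds, $U\subset M_1$ open, $\Theta:U\to M_2$ smooth, and $b\in C_c^\infty(U)$. There is $L_0$ such that, for $t\ge1$ and $p\in\cP_{t/L_0}(M_2)$, the function $F=b\cdot(p\circ\Theta)$ satisfies
\[
 \|F-\Pi_tF\|_{C^2(M_1)}\le C_At^{-A}\|p\|_\infty\qquad\text{for every }A.
\]
The constants depend on $b$ and $\Theta$ only through bounds for their derivatives on $\operatorname{supp}b$.
\end{lemma}
\begin{proof}
We begin with a nonstationary phase estimate. Let $-\Delta\varphi=\mu^2\varphi$ with $\|\varphi\|_2=1$, let $\xi_0\ge\max\{1,\mu\}$, and let $g$ be smooth with compact support. Let $\phi$ be a real function such that, on $\operatorname{supp}g$, each derivative of $\phi$ is $O(\xi_0)$ and $|\mu^2-|\nabla\phi|^2|\ge\xi_0^2/2$. With $g_0=g/(\mu^2-|\nabla\phi|^2)$, we have
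\[
 (\Delta+\mu^2)(g_0e^{\ii\phi})=(g+g_1)e^{\ii\phi},\qquad
 g_1=2\ii\nabla\phi\cdot\nabla g_0+\ii g_0\Delta\phi+\Delta g_0.
\]
The left-hand side is orthogonal to $\varphi$, and $g_1=O(\xi_0^{-1})$ with all its derivatives. Iteration gives
\begin{equation}\label{eq:nonstat}
 \int ge^{\ii\phi}\varphi=O(\xi_0^{-A})\qquad\text{for every }A.
\end{equation}

Let $\|p\|_\infty=1$. By a partition of unity on $M_2$, it suffices to treat $\chi p$ in place of $p$, where $\chi$ is supported in a coordinate cube. In the coordinates $v$ of this cube, we expand
\[
 \chi p=\widetilde\chi\sum_\xi c_\xi e^{\ii\xi\cdot v},
\]
where $\widetilde\chi$ is a slightly larger cutoff and $|c_\xi|\le C$. If $|\xi|\ge C_1t/L_0$, with $C_1$ depending on the chart, then \eqref{eq:nonstat} applies with $\xi_0\asymp|\xi|$ to each eigenfunction occurring in $p$. By Weyl's law, $c_\xi=O(|\xi|^{-A})$ for every $A$. These terms therefore contribute $O(t^{-A})$ to $F$ in any fixed $C^k$ norm.

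For the remaining terms, the phase $\xi\cdot(v\circ\Theta)$ has gradient at most $t/2$ if $L_0$ is large. By \eqref{eq:nonstat} on $M_1$, their coefficients with respect to an eigenfunction with $\mu_k>t$ are $O(\mu_k^{-A})$. The number of terms, the number of eigenfunctions, and their $C^2$ norms grow only polynomially. Summation proves the lemma.
\end{proof}

We next fix Morse coordinates. In normal coordinates $\xi$ at $x$, Taylor's formula gives $u_X=\xi^{\mathsf T}H(\xi)\xi$, where $H$ is symmetric and $H(0)$ is uniformly positive definite. Put $v=H(\xi)^{1/2}\xi$. By compactness and \eqref{eq:angle}, there is $r_0\in(0,1)$ such that $y\mapsto v$ maps $\{u_X<r_0^2\}$ diffeomorphically onto $\{|v|<r_0\}$, and
\[
 u_X=|v|^2.
\]
This map and its inverse $y_X$ have derivatives bounded uniformly in $X$. In the analytic case, $y_X$ extends holomorphically to a fixed polydisc, with uniform bounds. We also use the chart
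\[
 \omega(v)=\bigl(v\sqrt{1-|v|^2/4},\ 1-|v|^2/2\bigr)\in\Sph,
\]
whose third component is $z_X$. Finally, let $\chi(v)$ be a radial cutoff supported in $|v|<r_0$ and equal to one for $|v|\le r_0/2$.

\begin{lemma}\label{lem:reg}
There is $\tau\in(0,1]$ such that, for all $X\in\cU$ and $p\in\cP_{\tau n}$,
\[
 \Bigl|\int_M(K-K_n)(X,y)p(y)\dd S(y)\Bigr|\le\varrho_n\|p\|_\infty.
\]
\end{lemma}
\begin{proof}
Let $\|p\|_\infty=1$. For a smooth function $g$ on $M$, let $m_g$ be the image of the measure $g\dd S$ under $z_X:M\to[-1,1]$. Let $J$ be the Jacobian of $y_X$ and $G=(g\circ y_X)J$. For $z>1-r_0^2/2$, the measure $m_g$ has the density
\begin{equation}\label{eq:density}
 m_g(z)=\int_0^{2\pi}G\bigl(\sqrt{2-2z}\,(\cos\phi,\sin\phi)\bigr)\dd\phi.
\end{equation}
This density is Lipschitz at $z=1$, so $\cL_\alpha$ and $\cL_3$ are defined on $m_g$. Since $m_g(1)=2\pi J(0)g(x)$ and $\beta(X,x)=\eps$, we have $m_{\beta g}(1)=\eps m_g(1)$. The exact integrals of the terms \eqref{eq:I} and \eqref{eq:II} against $p$ are therefore
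\[
 \cL_\alpha(m_{ap})\qquad\text{and}\qquad \cL_3(m_{a\beta p})+\gamma\,m_{ap}(1).
\]
The second formula includes $\eps=0$, because then $m_{a\beta p}(1)=0$. It thus suffices to bound
\[
 \mathcal E(m)=\cL(m)-\int R\dd m,\qquad m=m_{bp},\quad b\in\{a,a\beta\},
\]
where $(\cL,R)$ is $(\cL_\alpha,R_{\alpha,n})$, $(\cL_3,R_{3,n})$, or evaluation at $1$ paired with $\psi_n$.

In all three cases, $\mathcal E(q)=0$ for polynomials $q$ of degree at most $n$, by \eqref{eq:moments} and \eqref{eq:psi}. Fix $z_1\in(1-r_0^2/2,1)$. Suppose that $e=m-q$ satisfies
\[
 |e(1)|\le B_1,\qquad |e(z)-e(1)|\le B_1(1-z)\quad(z_1\le z\le1),
\]
and has total variation at most $B_2$ on $[-1,z_1]$. We use \eqref{eq:Ra} on $[z_1,1]$, \eqref{eq:Rc} on $[-1,z_1]$, and \eqref{eq:psi-bound} for $\psi_n$. This gives
\begin{equation}\label{eq:E}
 |\mathcal E(m)|=|\mathcal E(e)|\le Cn^3B_1+Ce^{-c_0n}B_2,
\end{equation}
where $c_0>0$ depends on $z_1$. It remains to choose $q$.

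In the smooth case, take $z_1=1-r_0^2/8$, and regard $\chi G$ as a function on $\Sph$ through the chart $\omega$. If $\tau$ is small, Lemma~\ref{lem:band} approximates it in $C^2(\Sph)$, with error $\varrho_n$, by a spherical polynomial of degree at most $n$. Let $q$ be the integral of this polynomial over the azimuth. Then $q$ is a polynomial in $z$ of degree at most $n$. By \eqref{eq:density}, we may take $B_1=\varrho_n$ and $B_2=C$.

In the analytic case, (A1) shows that $G$ is holomorphic in a fixed polydisc and bounded there by $Ce^{C\tau n}$. The integral in \eqref{eq:density} is an even holomorphic function of $\sqrt{2-2z}$. Hence $m$ is holomorphic, with the same bound, in a disc $|z-1|<4\rho$, where $\rho\in(0,r_0^2/8)$ does not depend on $\tau$. Take $z_1=1-\rho$, and let $q$ be the Taylor polynomial of $m$ at $1$ of degree $\lfloor\vartheta n\rfloor$. By Cauchy's estimates, we may take
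\[
 B_1=Ce^{C\tau n}4^{-\vartheta n},\qquad B_2=Ce^{C\tau n}\rho^{-\vartheta n}.
\]
Choose $\vartheta\in(0,1]$ so that $\rho^{-\vartheta}\le e^{c_0/2}$, and then choose $\tau$ small. The right-hand side of \eqref{eq:E} is then exponentially small.
\end{proof}

\begin{lemma}\label{lem:alias}
There is $L$ such that every rule satisfying \eqref{eq:defect} has the following two properties. First, if $F=b\,R(z_X)\,p$, where $b\in\{1,a,a\beta\}$, $\deg R\le8n$ and $p\in\cP_n$, then
\begin{equation}\label{eq:alias}
 \Bigl|\int_MF\dd S-QF\Bigr|\le\delta\|F\|_2+\varrho_n\|R\|_{L^\infty[-1,1]}\|p\|_\infty.
\end{equation}
Second, for every bounded function $g\ge0$,
\begin{equation}\label{eq:sum}
 Qg\le C\int_M\sup_{B(y,1/n)}g\dd S(y).
\end{equation}
\end{lemma}
\begin{proof}
Normalize $R$ and $p$. We have $Q1\le C$ and $\|\Pi_{Ln}F\|_2\le\|F\|_2$, so \eqref{eq:alias} follows once $\|F-\Pi_{Ln}F\|_\infty\le\varrho_n$. In the analytic case, $z_X$ is bounded in a fixed complex neighbourhood of $M$. There $|F|\le Ce^{Cn}$, by (A1) and the growth bound for polynomials off $[-1,1]$. Hence (A2) gives the claim for large $L$.

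In the smooth case, the function $(\omega,y)\mapsto R(\omega_3)p(y)$ belongs to $\cP_{10n}(\Sph\times M)$. We split $F=\chi F+(1-\chi)F$ and apply Lemma~\ref{lem:band} to the two parts with
\[
 \Theta(y)=\bigl(\omega(v(y)),y\bigr)\qquad\text{and}\qquad
 \Theta(y)=\Bigl(\bigl(\sqrt{1-z_X(y)^2},\,0,\,z_X(y)\bigr),y\Bigr).
\]
The second map has uniformly bounded derivatives on the support of $1-\chi$, where $1/4\le z_X\le1-r_0^2/8$. This proves \eqref{eq:alias}.

Now take $X=\Phi(x)$ and $F=(n^{-2}\psi_n(z_X))^2$. Since $\psi_n(1)\ge2n^2$, \eqref{eq:psi-bound} and \eqref{eq:angle} give
\[
 F\ge1\ \text{ on }B(x,c/n),\qquad \int_MF\dd S\le Cn^{-2},\qquad \|F\|_2\le C/n.
\]
By \eqref{eq:alias} and \eqref{eq:defect}, $QF\le Cn^{-2}$. Hence the nodes in any ball of radius $1/n$ have total weight at most $Cn^{-2}$. To obtain \eqref{eq:sum}, multiply the inequality
\[
 g(y_j)\le Cn^2\int_{B(y_j,1/n)}\sup_{B(y,1/n)}g\dd S(y)
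\]
by $w_j$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $d=d(x,y)$. By Lemma~\ref{lem:R} and \eqref{eq:angle}, a regularized term \eqref{eq:I} is $O((d+1/n)^{-\alpha})$. Since $|\beta|\le|\eps|+Cd^2$, a regularized term \eqref{eq:II} is bounded by
\[
 C\bigl((d+1/n)^{-1}+\pi_{1/n}(d)+\pi_{\max\{|\eps|,1/n\}}(d)\bigr),
\]
where the last two summands are absent if $\eps=0$. Each of these majorants has a bounded integral and varies by a bounded factor on balls of radius $1/n$. Thus \eqref{eq:sum} proves \eqref{eq:stable}. With $\alpha$ now the order of $K$ at $X$, we also have $|K_n|\le C(d+1/n)^{-\alpha}$, and hence
\begin{equation}\label{eq:L2}
 \|K_n(X,\cdot)\|_2+\bigl(Q|K_n(X,\cdot)|^2\bigr)^{1/2}\le C\Lambda_\alpha(n).
\end{equation}
An exact term \eqref{eq:II} is $O(d^{-1}+\pi_{|\eps|}(d))$. Therefore
\begin{equation}\label{eq:exact}
 \int_M|K|\dd S\le C,\qquad \int_{d<1/n}|K|\dd S\le Cn^{\alpha-2},\qquad
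 \int_{d\ge1/n}|K|^2\dd S\le C\Lambda_\alpha(n)^2.
\end{equation}

Lemma~\ref{lem:reg}, \eqref{eq:alias} and \eqref{eq:L2}, applied to each term of $K_n$, give
\begin{equation}\label{eq:low}
 |\cK p(X)-\cK_Np(X)|\le\bigl(\varrho_n+C\Lambda_\alpha(n)\delta\bigr)\|p\|_\infty,\qquad p\in\cP_{\tau n}.
\end{equation}
Take for $p$ a best uniform approximation to $f$, and bound the contribution of $f-p$ by \eqref{eq:stable} and \eqref{eq:exact}. This proves \eqref{eq:main-C}.

For \eqref{eq:main-H}, let $\|f\|_{H^s}=1$, $p=\Pi_{\tau n}f$ and $g=f-p$. Then $\|g\|_2\le Cn^{-s}$ and $\|g\|_{H^s}\le1$. By \eqref{eq:embedding} and \eqref{eq:sum},
\[
 \|g\|_\infty\le Cn^{1-s},\qquad (Q|g|^2)^{1/2}\le Cn^{-s},\qquad \|p\|_\infty\le C.
\]
The Cauchy--Schwarz inequality, \eqref{eq:L2} and \eqref{eq:exact} now give
\[
 |\cK g(X)|+|\cK_Ng(X)|\le C\bigl(n^{\alpha-1}+\Lambda_\alpha(n)\bigr)n^{-s}\le C\Lambda_\alpha(n)n^{-s}.
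\]
Adding \eqref{eq:low} completes the proof.
\end{proof}

\subsection{Sharpness of the rates}
A method that uses only the values $f(y_1),\dots,f(y_N)$ cannot distinguish $f$ from $-f$ when these values vanish. The next theorem therefore bounds the worst-case error of every such method from below, whether or not it is linear.

\begin{theorem}[Sharp rates]\label{thm:sharp}
Let $K(X,y)=|X-\Phi(y)|^{-\alpha}$ with $0\le\alpha<2$, and let $y_1,\dots,y_N\in M$ be arbitrary, with $N\ge2$.
\begin{itemize}
\item[(a)] For $s>1$, there are $X\in\Gamma$ and a function $f$ vanishing at all $y_j$ such that $\|f\|_{H^s}=1$ and $\cK f(X)\ge c\Lambda_\alpha(\sqrt N)N^{-s/2}$.
\item[(b)] In the analytic case, there is a function $f$ vanishing at all $y_j$, holomorphic and bounded by one in the neighbourhood in {\rm(A1)}, such that $\cK f\ge e^{-C\sqrt N}$ on $\Gamma$.
\end{itemize}
\end{theorem}
\begin{proof}
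(a) Choose $2N$ disjoint balls of radius $h=c/\sqrt N$. At least $N$ of them contain no node; call their centres $x_1,\dots,x_N$. Put $b_i=(d(x,x_i)+h)^{-\alpha}$. The mean of $\sum_ib_i^2$ over $x\in M$ is at least $cN\Lambda_\alpha(\sqrt N)^2$. Fix $x$ at which this bound holds, and let $X=\Phi(x)$.

Let $f=\sum_ib_i\,\phi(d(\cdot,x_i)/h)$, where $\phi\ge0$ is smooth, supported in $[0,1)$, and equal to one near zero. The supports of the summands are disjoint, so
\[
 \|f\|_{H^s}\le Ch^{1-s}\Bigl(\sum_ib_i^2\Bigr)^{1/2}
\]
for integer $s\ge0$, and by interpolation for all $s\ge0$. On the other hand, $\cK f(X)\ge ch^2\sum_ib_i^2$. The quotient of these bounds gives (a).

(b) For $t=C\sqrt N$ we have $\dim\cP_t>N$. Hence some real $p\in\cP_t$ with $\|p\|_2=1$ vanishes at all nodes. Since $K\ge1$ for $X\in\Gamma$, we have $\cK(p^2)\ge1$ there. By (A1), $|p^2|\le e^{C\sqrt N}$ in the complex neighbourhood, and normalization gives (b).
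\end{proof}

For the Laplace double layer near $\Gamma$, the order $N^{-(s-1)/2}$ given by \eqref{eq:main-H} with $\alpha=2$ and $n\asymp\sqrt N$ is also sharp. Indeed, the potential jumps by $f(x)$ across $\Gamma$, and a single bump as above, normalized in $H^s$, has height at least $ch^{s-1}$.

\section{Regularized cubature with designs and QMC designs}\label{sec:designs}
We now take equal weights. For $\sigma>1$, a sequence of equal-weight rules $Q_N$ is a QMC design for $H^\sigma$ if $|\int f\dd S-Q_Nf|\le C_QN^{-\sigma/2}\|f\|_{H^\sigma}$ for all $f\in H^\sigma$.

\begin{theorem}[Cubature error]\label{thm:designs}
Let $K$ satisfy Assumption~\ref{ass:kernel}, let $s>1$, and let $N$ be sufficiently large. The following bounds hold uniformly for $X\in\cU$, with $\alpha$ the order of $K$ at $X$.
\begin{itemize}
\item[(a)] For $t$-designs with $N\asymp t^2$ and $n=\lfloor t/L\rfloor$,
\[
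 |\cK f(X)-\cK_Nf(X)|\le C\Lambda_\alpha(\sqrt N)N^{-s/2}\|f\|_{H^s}.
\]
In the analytic case, if $f$ is holomorphic in a complex neighbourhood $V$ of $M$, the error is at most $Ce^{-c\sqrt N}\sup_V|f|$, with $C,c>0$ depending on $V$.
\item[(b)] For QMC designs for $H^\sigma$ and $n=\lceil N^{\sigma/(2s+2\sigma)}\rceil$,
\[
 |\cK f(X)-\cK_Nf(X)|\le C\Lambda_\alpha(n)N^{-\frac s2\cdot\frac{\sigma}{s+\sigma}}\|f\|_{H^s}.
\]
\end{itemize}
\end{theorem}
\begin{proof}
In (a) we have $\delta=0$, and the bounds follow from \eqref{eq:main-H}, and from \eqref{eq:main-C} with (A2). In (b), $\|p\|_{H^\sigma}\le Cn^\sigma\|p\|_2$ for $p\in\cP_{Ln}$. Hence $\delta\le Cn^\sigma N^{-\sigma/2}\le Cn^{-s}$. Since $s>1$, \eqref{eq:defect} holds for large $N$, and \eqref{eq:main-H} applies.
\end{proof}

The rule in (a) does not depend on $s$, and by Theorem~\ref{thm:sharp} it has optimal order for all $s>1$ simultaneously. For $\alpha<1$ it attains the rate $N^{-s/2}$ of the graded rule in \cite{Wu} without moving a node. For the single layer, fixing the nodes costs exactly a factor $\sqrt{\log N}$. The proof of (a) applies equally to positive rules with unequal weights that are exact on $\cP_t$, such as the Gauss product rule on $\Sph$.

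\begin{remark}
If $M=\Gamma$ and $\Phi$ is the identity, the single-layer matrix in \eqref{eq:intro-rule} is symmetric and depends only on the area of $\Gamma$ and the distances between the nodes. The modification of the kernel is also local. For any $\vartheta>0$, \eqref{eq:Rb} and \eqref{eq:psi-bound} show that $K_n-K=O(n^{-A})$ for every $A$ when $d(x,y)\ge n^{\vartheta-1}$. By \eqref{eq:sum}, the algebraic rates in (a) therefore persist if $K$ is modified at only $O(N^\vartheta)$ nodes for each target.
\end{remark}

\section{Boundary integral equations}\label{sec:bie}
We discretize the equation $\frac12f+(\cK f)\circ\Phi=g$ on $M$ by
\begin{equation}\label{eq:nystrom}
 \tfrac12f_i+\sum_{j=1}^Nw_jK_n(\Phi(y_i),y_j)f_j=g(y_i),\qquad i=1,\dots,N.
\end{equation}
We denote the matrix of this system by $\mathbf A_N$. The potential $u=\cK f$ is approximated by
\[
 u_N(X)=\sum_{j=1}^Nw_jK_n(X,y_j)f_j.
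\]
Vector and matrix norms are maximum norms.

\subsection{Stability of the Nystr\"om method}

\begin{theorem}[Stability]\label{thm:nystrom}
Let $K$ satisfy Assumption~\ref{ass:kernel}, let $g\in C(M)$, and suppose that the homogeneous equation has only the zero solution in $C(M)$. For all sufficiently large $n$ and all rules satisfying \eqref{eq:defect}, the matrices $\mathbf A_N$ and $\mathbf A_N^{-1}$ are uniformly bounded, and
\[
 \max_j|f_j-f(y_j)|+\sup_{\cU}|u-u_N|\le C\sup_{\cU}|\cK f-\cK_Nf|.
\]
\end{theorem}
\begin{proof}
We use the collective compactness argument of Anselone \cite{Anselone}. The matrices $\mathbf A_N$ are bounded by \eqref{eq:stable}. Suppose that, along a sequence $n\to\infty$, there are rules and vectors $\mathbf v$ with $\|\mathbf v\|=1$ and $\mathbf A_N\mathbf v\to0$. Put
\[
 F_n(x)=\sum_jw_jK_n(\Phi(x),y_j)v_j.
\]
On $\Gamma$ the order $\alpha$ of $K$ is less than $2$. By \eqref{eq:sum}, the nodes with $d(x,y_j)<r$ contribute $O((r+1/n)^{2-\alpha})$ to $F_n(x)$. For $d(x,y)\ge r$, Lemma~\ref{lem:R} shows that $K_n$ converges uniformly to the continuous kernel $K$. Hence a subsequence of $F_n$ converges uniformly to a continuous function, which we write as $-\frac12f_*$.

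Since $\mathbf A_N\mathbf v\to0$, we have $v_j=f_*(y_j)+o(1)$ uniformly in $j$, so $f_*\ne0$. By \eqref{eq:stable} and \eqref{eq:main-C}, $F_n\to(\cK f_*)\circ\Phi$. Thus $f_*$ solves the homogeneous equation, which is a contradiction. This bounds $\mathbf A_N^{-1}$. The error estimate follows from \eqref{eq:stable} and the identity
\begin{equation}\label{eq:error-eq}
 \mathbf A_N\bigl(f(y_j)-f_j\bigr)_j=\bigl((\cK_Nf-\cK f)(\Phi(y_i))\bigr)_i.\qedhere
\end{equation}
\end{proof}

\subsection{Scattering with a fixed number of points per wavelength}
Let $\Gamma$ be a sound-soft boundary, let $\kappa\ge1$, and let $u$ be the field scattered by the plane wave $e^{\ii\kappa\omega\cdot X}$, where $\omega\in\Sph$. We use the combined-field representation $u=\cK f$ \cite{ColtonKress}, with
\[
 K(X,y)=j_\Phi(y)\Bigl(\partial_{\nu(y)}-\frac{\ii\kappa}2\Bigr)\frac{e^{\ii\kappa r}}{4\pi r},\qquad
 r=|X-\Phi(y)|,\qquad g=-e^{\ii\kappa\omega\cdot\Phi}.
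\]
With $\beta=\nu(y)\cdot(X-\Phi(y))$, we have
\begin{equation}\label{eq:helm}
 \frac{4\pi K}{j_\Phi}=(\cos\kappa r+\kappa r\sin\kappa r)\frac{\beta}{r^3}
 -\frac{\ii\kappa\cos\kappa r}{2r}
 +\Bigl[\frac{\kappa\sin\kappa r}{2r}+\ii\beta\,\frac{\sin\kappa r-\kappa r\cos\kappa r}{r^3}\Bigr].
\end{equation}
These are terms of type \eqref{eq:II}, of type \eqref{eq:I} with $\alpha=1$, and of type \eqref{eq:I} with $\alpha=0$. Their amplitudes are entire in $r^2$. They are therefore holomorphic and bounded by $e^{C\kappa}$ in a complex neighbourhood that does not depend on $\kappa$. By Remark~\ref{rem:uniform}, $L$ does not depend on $\kappa$ either. Outside $\cU$ we put $K_n=K$.

\begin{theorem}[High frequencies]\label{thm:helmholtz}
In the analytic case, there are $C_*,c>0$ with the following property. Let $\kappa\ge1$ and $n\ge C_*\kappa$, and let $Q$ be exact on $\cP_{Ln}$. Then \eqref{eq:nystrom} is uniquely solvable, and
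\[
 |u(X)-u_N(X)|\le e^{-cn}
\]
for every direction $\omega$ and every $X$ exterior to $\Gamma$. In particular, designs with $N\asymp\kappa^2$ nodes suffice.
\end{theorem}

We use two known results. The first is that the inverse of the combined-field operator has norm at most $e^{C\kappa}$ on $L^2$, for every smooth obstacle and every $\kappa\ge1$. This follows from Burq's resolvent estimate \cite[Theorem~2]{Burq} and \cite[Lemma~6.2]{CSGS}.

The second is analytic regularity at the boundary \cite[Section~6.6]{Morrey}. Let $U$ be harmonic in a fixed one-sided neighbourhood of $\Gamma\times(-2,2)$ in $\R^4$ and smooth up to this hypersurface. Suppose that $U$ satisfies a fixed analytic elliptic boundary condition there, with data holomorphic in a fixed complex neighbourhood. Then $U$ extends holomorphically to a fixed neighbourhood of $\Gamma\times\{0\}$. The extension is bounded by a constant times the sum of $\|U\|_{L^2}$ and the supremum of the data.

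\begin{lemma}\label{lem:analytic}
For every complex neighbourhood $V$ of $M$ there are a neighbourhood $V'$ and a constant $C$, independent of $\kappa\ge1$, with the following property. If $G$ is holomorphic in $V$, then the solution of $\frac12f+(\cK f)\circ\Phi=G$ is holomorphic in $V'$, and $\sup_{V'}|f|\le e^{C\kappa}\sup_V|G|$.
\end{lemma}
\begin{proof}
We identify $M$ with $\Gamma$ and let $\sup_V|G|=1$. The density $f$ is smooth, and $\|f\|_2\le e^{C\kappa}$. Let $u^+$ and $u^-$ be the potential $\cK f$ outside and inside $\Gamma$. They are smooth up to $\Gamma$, and their $L^2$ norms near $\Gamma$ are at most $e^{C\kappa}$. The functions $U^\pm(X,\xi)=u^\pm(X)e^{\kappa\xi}$ are harmonic in four variables.

The function $U^+$ has Dirichlet data $Ge^{\kappa\xi}$. Hence $u^+$ is holomorphic and bounded by $e^{C\kappa}$ in a fixed neighbourhood of $\Gamma$. The jump relations
\[
 u^+-u^-=f,\qquad \partial_\nu u^+-\partial_\nu u^-=\tfrac{\ii\kappa}2f
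\]
give
\[
 \bigl(\partial_\nu-\tfrac{\ii}2\partial_\xi\bigr)U^-=\bigl(\partial_\nu u^+-\tfrac{\ii\kappa}2u^+\bigr)e^{\kappa\xi}\qquad\text{on }\Gamma\times\R.
\]
This boundary operator does not depend on $\kappa$. It is elliptic, because on the decaying harmonic exponential with tangential frequency $(\zeta,\zeta_3)\in\R^3\setminus\{0\}$ it acts as multiplication by $|(\zeta,\zeta_3)|+\zeta_3/2\ne0$. Thus $u^-$ is also holomorphic and bounded by $e^{C\kappa}$ in a fixed neighbourhood of $\Gamma$, and so is $f=u^+-u^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helmholtz}]
By \eqref{eq:main-C}, (A2) and Remark~\ref{rem:uniform}, every $F$ holomorphic in a fixed neighbourhood $V'$ satisfies
\begin{equation}\label{eq:consistent}
 |\cK F(X)-\cK_NF(X)|\le e^{C\kappa-cn}\sup_{V'}|F|
\end{equation}
for $X\in\cU$. For $X\notin\cU$, the function $K(X,\cdot)$ is holomorphic and bounded by $e^{C\kappa}$ in a fixed neighbourhood of $M$, so \eqref{eq:consistent} follows directly from (A2). For all $X$ we also have $\sum_jw_j|K_n(X,y_j)|\le e^{C\kappa}$.

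To prove stability, we split the operator into a small part and an analytic part, as is done for Galerkin methods in \cite{LM}. Here the splitting is supplied by the rule itself, taken at the lower degree $n'=\lceil C_1\kappa\rceil\le n$. On $\Gamma$, the first two amplitudes in \eqref{eq:helm} are $O(\kappa)$, and the third term is unchanged by regularization. We use \eqref{eq:Ra} for $\theta\le1/n'$ and \eqref{eq:Rb} for $\theta\ge1/n'$. With $d=d(x,y)$, this gives
\[
 |(K_n-K_{n'})(\Phi(x),y)|\le C\kappa\,(d+1/n)^{-1}(1+n'd)^{-2}.
\]
By \eqref{eq:sum}, the matrix $\mathbf H$ with entries $w_j(K_n-K_{n'})(\Phi(y_i),y_j)$ has norm at most $C\kappa/n'$. We fix $C_1\ge4$ so that $\|\mathbf H\|\le1/4$.

Given a vector $\mathbf g$, let $\mathbf v=(\frac12\mathbf I+\mathbf H)^{-1}\mathbf g$, so that $\|\mathbf v\|\le4\|\mathbf g\|$. Then
\[
 \mathbf A_N\mathbf v=\mathbf g+\bigl(G(y_i)\bigr)_i,\qquad G(x)=\sum_jw_jK_{n'}(\Phi(x),y_j)v_j.
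\]
The polynomials in $K_{n'}$ have degree $O(\kappa)$. Hence $G$ is holomorphic and bounded by $e^{C\kappa}\|\mathbf g\|$ in a fixed neighbourhood of $M$. Let $F$ solve $\frac12F+(\cK F)\circ\Phi=G$, and define the matrix $\mathbf B$ by $\mathbf B\mathbf g=\mathbf v-(F(y_j))_j$. Then
\[
 \mathbf A_N\mathbf B\mathbf g=\mathbf g+\bigl((\cK F-\cK_NF)(\Phi(y_i))\bigr)_i.
\]
Lemma~\ref{lem:analytic} and \eqref{eq:consistent} give $\|\mathbf B\|\le e^{C\kappa}$ and $\|\mathbf A_N\mathbf B-\mathbf I\|\le e^{C\kappa-cn}$. If $C_*$ is large, the last bound is at most $1/2$. Thus $\mathbf A_N$ is invertible, and $\|\mathbf A_N^{-1}\|\le e^{C\kappa}$.

Finally, the plane-wave datum $g$ is holomorphic and bounded by $e^{C\kappa}$ in a fixed neighbourhood of $M$. By Lemma~\ref{lem:analytic}, so is the exact density $f$. Hence \eqref{eq:error-eq} and \eqref{eq:consistent} give $\max_j|f_j-f(y_j)|\le e^{C\kappa-cn}$. A second application of \eqref{eq:consistent} gives $|u(X)-u_N(X)|\le e^{C\kappa-cn}$ for every exterior $X$. Increasing $C_*$ and halving $c$ completes the proof.
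\end{proof}

\end{document}
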